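\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{L}}
\newcommand{\AI}{\mathcal{L}^{-1}}
\newcommand{\K}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\overline{\kappa}}
\newcommand{\kb}{\underline{\kappa}}

\begin{document}

\title{\textbf{Sharp boundary estimates for sublinear nonlocal\\ elliptic equations without iteration}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of $\A u=f(u)$ in a bounded domain. The operator $\A$, local or nonlocal, is known only through bounds on its Green function, and $f$ is concave with $f(u)\asymp u^p$ near zero, $0<p<1$. Bonforte, Figalli and V\'azquez determined the boundary decay of such solutions. There are three regimes, and the critical one carries a logarithmic factor.

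We give a short proof of their theorem under its original hypotheses. The upper bound comes from one supremum and the lower bound from one differential inequality. No iteration or barrier is used, and the three regimes are proved together.
\end{abstract}

\section{Introduction}

This paper concerns the boundary decay of nonnegative solutions of
\begin{equation}\label{eq}
\A u=f(u)\qquad\text{in }\Omega,
\end{equation}
with zero Dirichlet conditions in a bounded $C^{1,1}$ domain $\Omega\subset\RR^N$, $N\ge2$. The operator has order $2s$, its first eigenfunction vanishes like the power $\gamma$ of the distance $\delta$ to the boundary, and $f(u)$ behaves like $u^p$ near zero. The Global Harnack Principle of Bonforte, Figalli and V\'azquez \cite[Theorem 6.4]{BFV} says that $u$ is comparable to
\[
\delta^\gamma,\qquad \delta^\gamma\big(1+|\log\delta|^{\frac1{1-p}}\big),\qquad\text{or}\qquad \delta^{\frac{2s}{1-p}},
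\]
according as $2s/(1-p)$ is larger than, equal to, or smaller than $\gamma$.

The proof in \cite{BFV} improves the boundary exponent through an infinite iteration, with several cases and subcases. In the critical regime the upper iteration is stopped at a step that depends on the point, and the lower bound needs a further iteration on the power of the logarithm. Two more iterations give the behaviour of the first eigenfunction.

Other approaches are available. Abatangelo, G\'omez-Castro and V\'azquez \cite{AGV} computed the Green potentials of the powers of $\delta$; see also \cite{DMZ} for the spectral fractional Laplacian. These formulas provide barriers for \eqref{eq} away from the critical regime. That route also requires a comparison argument and, in the critical regime, the potential of a logarithmic weight. For $f(u)=u^p$, Grigor'yan and Verbitsky \cite{GV} extended the lower bound of Brezis and Kamin \cite{BK} to kernels with a weak maximum principle, and Verbitsky \cite[Theorem 1.2]{V} proved two-sided bounds for quasi-metrically modifiable kernels. The latter result is much more general than what is needed here. It rests on capacity theory, and its bounds involve a nonlinear potential that must then be evaluated.

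Our aim is a direct proof. Apart from the existence of a first eigenfunction, it uses only elementary inequalities and integration in polar coordinates.

\medskip
\noindent\textit{Notation.} We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and $D=\operatorname{diam}\Omega$, so that $\delta\le D/2$. We put $\|v\|_{L^1_{\delta^\gamma}}=\int_\Omega|v|\delta^\gamma$ and $a\wedge b=\min\{a,b\}$. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Basic assumptions and notation}\label{sec.hyp}

\noindent$\bullet$ \textbf{Assumptions on $\AI$.} Fix $s,\gamma\in(0,1]$. The inverse of $\A$ is an integral operator $\AI v(x)=\int_\Omega\K(x,y)v(y)\dd y$. Set
\[
R(x,y)=\frac1{|x-y|^{N-2s}}\left(\frac{\delta(x)}{|x-y|}\wedge1\right)^{\gamma}\left(\frac{\delta(y)}{|x-y|}\wedge1\right)^{\gamma}.
\]
Keeping the labels of \cite{BFV}, we always assume
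\[
\tag{K2} c_0\,\delta(x)^\gamma\delta(y)^\gamma\le\K(x,y)\le c_1R(x,y),
\]
and for some lower bounds we also assume
\[
\tag{K4} c_0\,R(x,y)\le\K(x,y)\le c_1R(x,y).
\]
After redefining $\K$ as $c_1R$ on a null set, these hold for all $x\ne y$. They are invariant under transposition of the kernel, which need not be symmetric. The semigroup hypotheses (A1) and (A2) of \cite{BFV} will not be used. Throughout, $n=N-2s+2\gamma$.

\medskip
\noindent$\bullet$ \textbf{Assumptions on $f$.} The function $f:[0,\infty)\to[0,\infty)$ is increasing, $f(0)=0$, and $F=f^{-1}$ is convex, so $f$ is concave. For some $0<p<1$ and $c_2\ge1$,
\begin{equation}\label{hyp.f}
c_2^{-1}\tau^{1/p}\le F(\tau)\le c_2\,\tau^{1/p}\qquad\text{for }0\le\tau\le1.
\end{equation}
Thus $f(t)\asymp t^p$ on $[0,F(1)]$, and $1\le f(t)\le t/F(1)\le c_2t$ for $t\ge F(1)$. In particular, $f(t)\le1+c_2t$ for all $t$, and $f(t)\asymp t^p$ on every interval $[0,M]$, with constants depending on $p,c_2,M$.

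\medskip
\noindent$\bullet$ \textbf{The domain.} Boundary regularity is used only through the inequality
\begin{equation}\label{volume}
\int_{\Omega\cap B_t(x)}\delta^{\gamma(1+p)}\dd z\ge c\,t^{N+\gamma(1+p)}\qquad\text{for }x\in\Omega,\ 0<t\le D.
\end{equation}
To see it, recall that each point $x$ of a $C^{1,1}$ domain lies in a ball contained in $\Omega$ of a fixed radius $r_0\le D/2$. Contract this ball towards $x$ by the factor $t/D$. The result is a ball of radius $\rho=r_0t/D$ inside $\Omega\cap B_t(x)$, and $\delta\ge\rho/2$ on the concentric ball of half the radius.

\medskip
\noindent$\bullet$ \textbf{Examples.} The restricted, spectral and censored fractional Laplacians satisfy (K2) and (K4); see \cite{AGV,BFV}. For the spectral one $\gamma=1$, and all three regimes occur.

\section{Outline of the paper and main results}

\noindent(i) \textit{The linear problem.} Section \ref{sec.lin} contains two pointwise bounds for the kernel and one estimate for linear subsolutions.

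\smallskip
\noindent(ii) \textit{The eigenvalue problem.} In Section \ref{sec.eig} that estimate gives $\Phi_1\asymp\delta^\gamma$ for the first eigenfunction.

\smallskip
\noindent(iii) \textit{The semilinear problem.} The same estimate shows that solutions of \eqref{eq} are bounded. We then prove in Section \ref{sec.semi} that, under (K4),
\begin{equation}\label{profile}
u\asymp\delta^\gamma H(\delta)^{\frac1{1-p}},\qquad\text{where}\quad H(r)=\int_r^Dt^{\alpha-1}\dd t,\quad\alpha=2s-(1-p)\gamma.
\end{equation}
The upper bound needs only (K2). The sign of $\alpha$ plays no role until $H$ is evaluated at the very end.

\medskip
\noindent\textbf{Method and credits.} For the upper bound we compare $u$ with $(\delta+r)^\gamma$, where $r>0$ is a constant. The supremum of the quotient is automatically finite, and the choice $r=\delta(x)$ gives the sharp bound at $x$. For the lower bound we smooth the potential of $u^p$ at scale $t$ and differentiate in $t$. We have not found these two arguments in the literature.

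The other ingredients are known. Closing an estimate of the form $M\le CM^p$ is classical in sublinear problems \cite{Kr,BK}. The lower bound in \eqref{profile} is an instance of the Brezis--Kamin type bounds of \cite{BK,GV,V}, and \cite{GV} also arrives at an ordinary differential equation, as the limit of an iteration. Cutting off a small part of the kernel near the diagonal is standard for Kato class potentials \cite{AS}, and \cite{BFV} uses it to prove compactness. Weighted $L^1$ estimates related to Lemma \ref{lem.lin} appear in \cite{CGV}. Step 1 of Proposition \ref{prop.low} is essentially the argument of \cite{BFV}.

\section{The linear problem. Kernel and potential estimates}\label{sec.lin}

In this section and the next, constants depend only on $N,s,\gamma,\Omega,c_0,c_1$ unless otherwise indicated. We write $\delta_r=\delta+r$.

\begin{lem}[Kernel bounds]
Under {\rm(K2)}, for $r\ge0$ and $0\le q\le1$,
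\begin{equation}\label{ker.up}
\K(x,y)\,\delta_r(y)^{q\gamma}\le\frac{2c_1\,\delta_r(x)^\gamma}{|x-y|^{N-2s}\,(r+|x-y|)^{(1-q)\gamma}}.
\end{equation}
Under {\rm(K4)},
\begin{equation}\label{ker.low}
\K(x,y)\ge\frac{c_0\,\delta(x)^\gamma\delta(y)^\gamma}{(\delta(x)+|x-y|)^{n}}.
\end{equation}
\end{lem}

\begin{proof}
Put $\ell=\delta_r(x)+|x-y|$. Then $\frac{\delta(x)}{|x-y|}\wedge1\le2\delta_r(x)/\ell$, and $\delta_r(y)\le\ell$ because $\delta$ is $1$-Lipschitz. Bounding the last factor of $R$ by $1$ and using $\ell\ge r+|x-y|$ gives \eqref{ker.up}.

For \eqref{ker.low} take $r=0$. Each of $|x-y|$, $\delta(x)$, $\delta(y)$ is at most $\ell$, so the three factors of $R$ are at least $\ell^{2s-N}$, $(\delta(x)/\ell)^\gamma$ and $(\delta(y)/\ell)^\gamma$.
\end{proof}

\begin{lem}[Linear subsolutions]\label{lem.lin}
Assume {\rm(K2)}. Let $A\ge0$, $\Lambda>0$, and let $0\le v\in L^1_{\delta^\gamma}$ satisfy $v\le A+\Lambda\AI v$ in $\Omega$. Then
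\[
v\le2A+C_\Lambda\|v\|_{L^1_{\delta^\gamma}}\,\delta^\gamma\qquad\text{in }\Omega.
\]
\end{lem}

\begin{proof}
Choose $\ve$ so that $2c_1\Lambda\int_{B_\ve}|z|^{2s-N}\dd z=\frac12$, and let $T$ be the operator with kernel $\Lambda\K(x,y)\chi_{\{|x-y|<\ve\}}$. By (K2), and by \eqref{ker.up} with $r=0$, $q=1$ for $\K$ and its transpose,
\[
T1\le\tfrac12,\qquad T\delta^\gamma\le\tfrac12\delta^\gamma,\qquad T^*\delta^\gamma\le\tfrac12\delta^\gamma.
\]
For $|x-y|\ge\ve$ we have $\K(x,y)\le c_1\ve^{-n}\delta(x)^\gamma\delta(y)^\gamma$. Hence
\[
v\le Tv+\tfrac12h,\qquad\text{where}\quad h=2A+2\Lambda c_1\ve^{-n}\|v\|_{L^1_{\delta^\gamma}}\delta^\gamma.
\]
Let $w=(v-h)_+$. Since $v\le w+h$ and $Th\le\frac12h$, we get $v\le Tw+h$, and so $w\le Tw$. Integrating against $\delta^\gamma$ gives $\int w\delta^\gamma\le\frac12\int w\delta^\gamma<\infty$. Thus $w=0$ a.e., and then $w\le Tw=0$ everywhere.
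\end{proof}

\section{The eigenvalue problem}\label{sec.eig}

By Young's inequality, the part of $\K$ with $|x-y|<\ve$ defines an operator of norm $O(\ve^{2s})$ on $L^2(\Omega)$. The remaining kernel is bounded, hence Hilbert--Schmidt. So $\AI$ is compact, with norm at most $C$. Moreover $\AI\delta^\gamma\ge c\,\delta^\gamma$ by (K2), so its spectral radius $1/\lambda_1$ satisfies $\lambda_1\asymp1$.

The Krein--Rutman theorem \cite[Theorem 19.2]{De} states that a compact positivity preserving operator on $L^2$ with spectral radius $\varrho>0$ has a nonnegative eigenfunction with eigenvalue $\varrho$. It provides $\Phi_1,\Phi_1^*\ge0$, of unit $L^2$ norm, with
\[
\Phi_1=\lambda_1\AI\Phi_1,\qquad\Phi_1^*=\lambda_1(\AI)^*\Phi_1^*.
\]
We choose representatives for which these identities hold everywhere. For symmetric $\K$ one can take $\Phi_1^*=\Phi_1$, the usual extremal of the Rayleigh quotient.

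\begin{prop}\label{prop.phi}
Under {\rm(K2)}, $\Phi_1\asymp\delta^\gamma$ and $\Phi_1^*\asymp\delta^\gamma$ in $\Omega$.
\end{prop}

\begin{proof}
The lower bound in (K2) and Lemma \ref{lem.lin} with $A=0$ give $\Phi_1\asymp\|\Phi_1\|_{L^1_{\delta^\gamma}}\delta^\gamma$. Taking $L^2$ norms shows that $\|\Phi_1\|_{L^1_{\delta^\gamma}}\asymp1$. The same argument applies to the transposed kernel.
\end{proof}

\section{The semilinear problem}\label{sec.semi}

\begin{defn}[\cite{BFV}]
A function $u\ge0$ is a weak dual solution of \eqref{eq} if $\int_\Omega u\Phi_1<\infty$ and $\int_\Omega u\psi=\int_\Omega\AI[f(u)]\,\psi$ whenever $\psi/\Phi_1\in L^\infty(\Omega)$.
\end{defn}

Taking $\psi=\Phi_1\chi_E$ for measurable sets $E$ shows that
\begin{equation}\label{int.eq}
u=\AI[f(u)]
\end{equation}
almost everywhere. We use the representative of $u$ for which \eqref{int.eq} holds everywhere.

\subsection{Statement of the result}

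The size of solutions is governed by the number
\[
t_f=\sup\{t\ge0:\ f(t)\ge\lambda_1t\}.
\]
From now on, constants may also depend on $p$, $c_2$ and an upper bound for $t_f$, but never on $u$ or $x$.

\begin{thm}[Global Harnack Principle]\label{thm.main}
Assume {\rm(K2)}, let $f$ be as in Section \ref{sec.hyp}, and let $u\not\equiv0$ be a weak dual solution of \eqref{eq}. Then $t_f<\infty$, and there are constants $\kb,\ka>0$ such that the following estimates hold at every point of $\Omega$.
\begin{itemize}
\item[\rm(i)] If $2s+p\gamma\ne\gamma$, then
\[
\kb\,\Phi_1^\sigma\le u\le\ka\,\Phi_1^\sigma,\qquad\sigma=1\wedge\frac{2s}{\gamma(1-p)},
\]
where for $\sigma<1$ the lower bound is asserted under {\rm(K4)}.
\item[\rm(ii)] If $2s+p\gamma=\gamma$, then
\[
\kb\,\Phi_1\Big(1+|\log\Phi_1|^{\frac1{1-p}}\Big)\le u\le\ka\,\Phi_1\Big(1+|\log\Phi_1|^{\frac1{1-p}}\Big),
\]
where the lower bound is asserted under {\rm(K4)}.
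\item[\rm(iii)] In all cases, {\rm(K2)} alone gives $u\ge\kb\,\Phi_1$.
\end{itemize}
\end{thm}

\noindent\textbf{Remarks.} (i) This is \cite[Theorem 6.4]{BFV}, where the exclusion of $u\equiv0$ and the dependence of the constants on the data in the hypotheses are implicit. For $f(t)=t^p$ we have $t_f=\lambda_1^{-1/(1-p)}\asymp1$.

\smallskip
\noindent(ii) The dependence on $t_f$ reflects the true size of $u$, since we shall see that $\sup u\ge t_f$. In \cite[Lemma 6.6]{BFV} the nonlinearity enters instead through the Legendre transform $F^*(2b)$, with $b\ge\sup\AI1\ge1/\lambda_1$. That quantity dominates $t_f$: if $f(t)\ge\lambda_1t$, then $F^*(2b)\ge2bf(t)-t\ge t$.

\medskip
The proof consists of three propositions.

\subsection{An absolute bound}

\begin{prop}\label{prop.bdd}
Under the assumptions of Theorem \ref{thm.main}, $t_f<\infty$ and $u\le C$. Consequently
\begin{equation}\label{model}
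u\asymp\AI[u^p]\qquad\text{in }\Omega.
\end{equation}
\end{prop}

\begin{proof}
The function $g(t)=f(t)-\lambda_1t$ is concave, vanishes at $0$, and is positive for small $t>0$ because $p<1$. It is therefore positive on $(0,t_f)$. Integrating \eqref{int.eq} against $\Phi_1^*$ gives
\[
\int_\Omega g(u)\,\Phi_1^*=0.
\]
As $u\not\equiv0$, it is impossible that $u<t_f$ a.e. Hence $t_f<\infty$ and $\sup u\ge t_f$.

By Jensen's inequality, the mean $m=\int u\Phi_1^*/\int\Phi_1^*$ satisfies $g(m)\ge0$, so $m\le t_f$. Thus $\|u\|_{L^1_{\delta^\gamma}}\le C$ by Proposition \ref{prop.phi}. Since $f(u)\le1+c_2u$ and $\AI1\le C$, we have $u\le C+c_2\AI u$, and Lemma \ref{lem.lin} gives $u\le C$. It follows that $f(u)\asymp u^p$, which yields \eqref{model}.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop.up}
Assume {\rm(K2)}. If $u\ge0$ is bounded and $u\le C\AI[u^p]$ in $\Omega$, then
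\[
u\le C\,\delta^\gamma H(\delta)^{\frac1{1-p}}\qquad\text{in }\Omega.
\]
\end{prop}

\begin{proof}
Fix $0<r\le D/2$ and let $M=\sup_\Omega u/\delta_r^\gamma$, which is finite since $\delta_r\ge r$. By \eqref{ker.up} with $q=p$ and polar coordinates,
\[
\frac{u}{\delta_r^\gamma}\le CM^p\,\frac{\AI[\delta_r^{p\gamma}]}{\delta_r^\gamma}
\le CM^p\int_0^D\frac{t^{2s-1}}{(r+t)^{(1-p)\gamma}}\dd t
\le CM^p\Big(\frac{r^\alpha}{2s}+H(r)\Big).
\]
In the last step we split the integral at $t=r$. Since $H(r)\ge\int_r^{2r}t^{\alpha-1}\dd t=c\,r^\alpha$, taking the supremum gives $M\le CM^pH(r)$. Hence
\[
u(x)\le C\,(\delta(x)+r)^\gamma H(r)^{\frac1{1-p}}\qquad\text{for all }x\in\Omega,
\]
with $C$ independent of $r$. Now choose $r=\delta(x)$.
\end{proof}

\subsection{The lower bounds}

\begin{prop}\label{prop.low}
Let $u\ge0$ be bounded and not a.e.\ zero, with $u\ge c\,\AI[u^p]$ in $\Omega$. Under {\rm(K2)} we have $u\ge c\,\delta^\gamma$. Under {\rm(K4)} we have
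\[
u\ge c\,\delta^\gamma H(\delta)^{\frac1{1-p}}\qquad\text{in }\Omega.
\]
\end{prop}

\begin{proof}
$\bullet$ \textsc{Step 1.} \textit{The bound under} (K2). Let $J=\int_\Omega u^p\delta^\gamma\in(0,\infty)$. By (K2), $u\ge cJ\delta^\gamma$. Inserting this in the definition of $J$ gives $J\ge cJ^p$, so $J\ge c$.

\smallskip
\noindent$\bullet$ \textsc{Step 2.} \textit{The bound under} (K4). Fix $x\in\Omega$ and consider the positive smooth function
\[
I(t)=\int_\Omega\frac{u(y)^p\,\delta(y)^\gamma}{(t+|x-y|)^n}\dd y,\qquad t>0.
\]
Let $\delta(x)\le t\le D$ and $z\in\Omega\cap B_t(x)$. Then $\delta(z)\le2t$, so $\delta(z)+|z-y|\le3(t+|x-y|)$ for all $y$. Therefore \eqref{ker.low} gives
\begin{equation}\label{uI}
u(z)\ge c\,\delta(z)^\gamma I(t).
\end{equation}
Differentiate $I$, keep only the integral over $B_t(x)$, and use \eqref{uI} and \eqref{volume}:
\[
-I'(t)\ge\frac{n}{(2t)^{n+1}}\int_{\Omega\cap B_t(x)}u^p\delta^\gamma\dd z
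\ge\frac{c\,I(t)^p}{t^{n+1}}\int_{\Omega\cap B_t(x)}\delta^{\gamma(1+p)}\dd z
\ge c\,I(t)^p\,t^{\alpha-1}.
\]
Here we used $N+\gamma(1+p)-n=\alpha$. Thus $-(I^{1-p})'\ge c\,t^{\alpha-1}$, and integration from $\delta(x)$ to $D$ yields $I(\delta(x))^{1-p}\ge cH(\delta(x))$. The claim follows from \eqref{uI} with $z=x$ and $t=\delta(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

By Proposition \ref{prop.bdd}, $t_f$ is finite and $u$ satisfies the hypotheses of Propositions \ref{prop.up} and \ref{prop.low}. So (K2) gives
\[
c\,\delta^\gamma\le u\le C\,\delta^\gamma H(\delta)^{\frac1{1-p}},
\]
and (K4) gives \eqref{profile}. It remains to evaluate $H$. For $0<r\le D/2$, the number $H(r)$ is comparable to $1$ if $\alpha>0$, equal to $\log(D/r)$ if $\alpha=0$, and comparable to $r^\alpha$ if $\alpha<0$. Since $\gamma+\frac{\alpha}{1-p}=\frac{2s}{1-p}$,
\[
\delta^\gamma H(\delta)^{\frac1{1-p}}\asymp
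\begin{cases}
\delta^\gamma&\text{if }2s+p\gamma>\gamma,\\[1mm]
\delta^\gamma\big(\log(D/\delta)\big)^{\frac1{1-p}}&\text{if }2s+p\gamma=\gamma,\\[1mm]
\delta^{\frac{2s}{1-p}}&\text{if }2s+p\gamma<\gamma.
\end{cases}
\]
Finally, $\delta^\gamma\asymp\Phi_1$ by Proposition \ref{prop.phi}. Together with $\log(D/\delta)\ge\log2$, this also gives $\log(D/\delta)\asymp1+|\log\Phi_1|$. Statements (i), (ii) and (iii) follow. \qed

\end{document}
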